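\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\calC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
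\DeclarePairedDelimiter{\scal}{\langle}{\rangle}

\begin{document}
\title{A short proof of the higher order rate for approximations of the
stochastic Burgers and Cahn--Hilliard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Djurdjevac, Gerencs\'er and Kremp recently proved a rate of convergence in
probability for the accelerated exponential Euler scheme, for a class of SPDEs with
additive space-time white noise. The rate is almost $3/4$ for the Burgers equation and
almost $1-d/8$ for the Cahn--Hilliard equation. We give a short proof of their theorem
without stochastic sewing. It uses It\^o's formula, forwards and backwards in time, and a
change of measure. The same argument gives almost sure convergence, for a wider range of
exponents and with two fewer derivatives on the nonlinearity.

\bigskip
\noindent{\sc Mathematics Subject Classification (2020): 60H15, 60H35}
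\end{abstract}

\section{Introduction}
Let $\xi$ be a space-time white noise on $[0,T]\times\T^d$, let $G:\R\to\R$, and let
$\cD_\alpha=\sum_{\abs{\ell}\le\alpha}c_\ell\partial^\ell$ be a differential operator of
order $\alpha\in\N_0$ with constant real coefficients. This paper concerns the time
discretisation of
\begin{equation}\label{eq:SPDE}
\partial_tu+(-\Delta)^{\sigma/2}u=\cD_\alpha G(u)+\xi,\qquad\sigma>d.
\end{equation}
The two model cases are the stochastic Burgers and Cahn--Hilliard equations:
\begin{align}
&d=1,&&\sigma=2,&&\cD_\alpha=\partial_x,&&G(u)=u^2,\tag{B}\label{ex:B}\\
&d\in\{1,2,3\},&&\sigma=4,&&\cD_\alpha=\Delta,&&G(u)=u^3-u.\tag{CH}\label{ex:CH}
\end{align}
Djurdjevac, Gerencs\'er and Kremp \cite[Theorem~2.1]{DGKb} showed that, under conditions
on the exponents which cover both cases, the accelerated exponential Euler scheme
converges in probability, uniformly in space and time, with every rate below
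$\frac32-\frac{d+2\alpha}{2\sigma}$. This is far above the H\"older exponent of $u$ in
time, so a proof has to detect cancellations between different time steps. In \cite{DGKb}
they are found with a weighted stochastic sewing lemma, whose hypotheses are checked by
product estimates in Besov spaces of negative regularity.

Here we obtain the cancellations from an exact identity for the linear equation, and pass
to the nonlinear one by Girsanov's theorem. No sewing lemma, no products of distributions
and no moment bounds for the solution or the scheme are needed. Theorem~\ref{thm:main}
below contains the theorem of \cite{DGKb}, and its proof uses no result of that paper.

\subsection{Literature overview}
Throughout this overview, rates are understood up to an arbitrarily small loss. For the
stochastic heat equation, schemes built from Wiener increments cannot exceed the temporal
rate $1/4$ \cite{DG01}. Jentzen and Kloeden \cite{JK} proposed to sample the stochastic
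convolution instead, which leads to the accelerated scheme. For reaction-diffusion
equations, rate $1/2$ was then proved in \cite{Jen,Wang} and rate $1$ in \cite{DGKa}. The
last work relies on L\^e's stochastic sewing lemma \cite{Le}. So do its successors
\cite{AGK}, on the spatial rate, and \cite{DGKb}, which contains the only earlier proof of
the present rates that we know of.

For \eqref{ex:B}, Printems \cite{Pri} had obtained rate $1/4$ in probability. For
\eqref{ex:CH} with $d=1$, the strong rate $3/4$ for an implicit scheme is due to
\cite{CHS}. Two recent papers give moment bounds on the error for Burgers equations, with
smaller temporal rates: $1/4$ for a tamed scheme \cite{CS}, and $1/2$ for a scheme based
on the Cole--Hopf transform \cite{LS}. We make no claim about moments of the error.

Our tools are known in other contexts. Cancelling the It\^o correction between a forward
and a backward It\^o formula is the idea of Lyons and Zheng \cite{LZ}; see also \cite{FPS}
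and, for Burgers equations, the ``It\^o trick'' of \cite{GJ}. The closest model for
Lemma~\ref{lem:linear} is Shaposhnikov's proof of Davie's estimate
\cite[Proposition~2.1]{Sha}, where Gaussian tails come from a forward martingale, a
backward martingale and an integrable drift. Altmeyer and Chorowski \cite{AC} showed by
spectral calculus that, for stationary reversible Markov processes, Riemann sums of
functions of finite Dirichlet energy converge with rate $1$ in $L^2(\Omega)$.

For bounded drifts, it is standard to reduce a quadrature estimate to the Gaussian case by
Girsanov's theorem, see \cite{DG20} and the first part of \cite{DGKa}. Smoothing a rough
drift by the semigroup before changing the measure is related to the time-shifted Girsanov
method of \cite{MRS}. Playing a large density against strong concentration under the
reference measure is familiar from the entropy method \cite{GPV}. What we add is the
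observation that, with smoothing at the scale of one time step and a separate change of
measure on each dyadic time interval, these ideas give the full rate of \cite{DGKb}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
& \cite[Theorem~2.1]{DGKb} & Theorem~\ref{thm:main}\\
\hline
Exponents & $d<2\alpha\le\sigma<d+2\alpha$ & $d<\sigma$, \ $d+2\alpha<2\sigma$\\
Derivatives of $G$ & $\lceil\frac{\sigma-d}2\rceil+2$ & $\lceil\frac{\sigma-d}2\rceil$\\
Convergence & in probability & almost sure\\
Rate for \eqref{ex:B}, \eqref{ex:CH} & $3/4$, \ $1-d/8$ & $3/4$, \ $1-d/8$\\
\hline
\end{tabular}
\caption{Hypotheses and conclusions of the two theorems.}
\end{table}

\subsection{Proof strategy and power counting}
Let $h=T/M$ be the step size, $k_M(s)=h\lfloor s/h\rfloor$, and
$P_t=e^{-t(-\Delta)^{\sigma/2}}$. By a Gronwall argument, the error of the scheme is
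controlled by the quadrature error
\begin{equation}\label{eq:I}
I_t^M=\int_0^tP_{t-s}\cD_\alpha\big(G(u_s)-G(u_{k_M(s)})\big)\,ds .
\end{equation}
Let $\rho\in(\frac12,1)$ be slightly below the claimed rate. Consider the part of
\eqref{eq:I} that comes from an interval of length $\tau\ge h$, at distance at least
$\tau$ from $t$.
\begin{itemize}
\item Suppose first that $u$ solves the linear equation. By time reversal, increments of
$\scal{\phi,G(u_s)}$ are then sums of increments of two martingales, with brackets growing
at rate $\lesssim\norm{\phi}_{L^2}^2$, and of an integrable drift. The relevant $\phi$ is
the kernel of $P_{t-s}\cD_\alpha$, whose $L^2$ norm is $\lesssim\tau^{\rho-3/2}$. The
interval therefore contributes $h\tau^{\rho-1}$, with Gaussian tails.
\item The drift $\cD_\alpha G(u)$ is in general only a distribution, so Girsanov's theorem
cannot remove it. However, replacing it by $P_h\cD_\alpha G(u)$ moves the solution only by
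$h^\rho$. The new drift has size $h^{\rho-1}$, so its Cameron--Martin norm on the interval
is $\kappa\approx\tau^{1/2}h^{\rho-1}$.
\item The norm $\kappa$ may be large. But for a variable with Gaussian tails the change of
measure costs only a factor $1+\kappa$. The total is
\[
h\tau^{\rho-1}(1+\kappa)\approx h\tau^{\rho-1}+h^\rho\tau^{\rho-1/2}\lesssim h^\rho ,
\]
and there are only about $\log M$ dyadic intervals to add up.
\end{itemize}

Section~\ref{sec:setting} states the theorem. Section~\ref{sec:prelim} contains the
estimate for the linear equation and the change of measure. Section~\ref{sec:proof} proves
the theorem, and Section~\ref{sec:ex} returns to the examples.

\section{Setting and statement}\label{sec:setting}
Fix $T>0$ and a complete probability space $(\Omega,\F,\p)$ with a complete filtration
$\bF=(\F_t)_{t\in[0,T]}$. Let $\T^d=\R^d/\Z^d$ and write $\scal{\cdot,\cdot}$ for the inner
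product of $L^2=L^2(\T^d)$. Let $(e_j)_{j\ge1}$ be the real orthonormal basis made of the
functions $1$, $\sqrt2\cos(2\pi k\cdot x)$ and $\sqrt2\sin(2\pi k\cdot x)$, and define
$\lambda_j\ge0$ by $(-\Delta)^{\sigma/2}e_j=\lambda_je_j$. We take $\xi$ to be an
$\bF$-white noise. That is, the processes $W^j_t=\int_0^t\int_{\T^d}e_j(x)\,\xi(ds,dx)$ are
independent adapted Brownian motions, and their increments after time $t$ are jointly
independent of $\F_t$.

The semigroup is $P_tv=p_t*v$, and we set
\[
p_t(x)=\sum_{k\in\Z^d}e^{-\abs{2\pi k}^\sigma t}e^{2\pi ik\cdot x},\qquad
K_t=\cD_\alpha p_t ,
\]
so that $P_t\cD_\alpha v=K_t*v$. The stochastic convolution is
\[
O_t=\sum_{j\ge1}X^j_te_j,\qquad X^j_t=\int_0^te^{-\lambda_j(t-s)}\,dW^j_s .
\]
Since $\sigma>d$, it has a version that is continuous in $(t,x)$. The mild form of
\eqref{eq:SPDE} is
\begin{equation}\label{eq:mild}
u_t=P_tu_0+\int_0^tK_{t-s}*G(u_s)\,ds+O_t .
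\end{equation}
For non-integer $\beta>0$, let $\calC^\beta$ be the usual H\"older space on $\T^d$, normed
so that $\norm{v}_{L^\infty}\le\norm{v}_{\calC^\beta}$.

\begin{assumption}\label{ass:G}
The function $G$ belongs to $C^m(\R)$, where $m=\lceil\frac{\sigma-d}{2}\rceil$.
\end{assumption}

\begin{assumption}\label{ass:u}
The exponents satisfy $d<\sigma$ and $d+2\alpha<2\sigma$. The process $u$ is an adapted
solution of \eqref{eq:mild}, and almost surely $u\in C([0,T];\calC^\beta)$ for every
non-integer $\beta\in(0,\frac{\sigma-d}2)$.
\end{assumption}

For $M\in\N$ let $h=T/M$, $t_k=kh$ and $k_M(s)=h\lfloor s/h\rfloor$. The accelerated
exponential Euler scheme is defined, one time step after another, by
\begin{equation}\label{eq:scheme}
V^M_t=P_tu_0+\int_0^tK_{t-s}*G(V^M_{k_M(s)})\,ds+O_t,\qquad t\in[0,T].
\end{equation}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{ass:G} and~\ref{ass:u} hold, and put
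$\rho_*=\min\big(1,\frac32-\frac{d+2\alpha}{2\sigma}\big)$. Then for every $\eps>0$,
\[
\lim_{M\to\infty}M^{\rho_*-\eps}\sup_{t\in[0,T]}\norm{u_t-V^M_t}_{L^\infty}=0
\qquad\text{almost surely.}
\]
In particular, for all $\eps,\delta>0$,
\begin{equation}\label{eq:prob}
\lim_{M\to\infty}\p\Big(\sup_{t\in[0,T]}\norm{u_t-V^M_t}_{L^\infty}
\ge\delta M^{-\rho_*+\eps}\Big)=0 .
\end{equation}
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem~2.1]{DGKb} are that $G\in C^{m+2}(\R)$, that
$d<2\alpha\le\sigma<d+2\alpha$, and that the mild solution exists, is unique and has a
space-time regularity which includes that of Assumption~\ref{ass:u}. These inequalities
give $d<\sigma$, $d+2\alpha<2\sigma$ and $\rho_*=\frac32-\frac{d+2\alpha}{2\sigma}$. So
Theorem~\ref{thm:main} applies, and \eqref{eq:prob} is exactly the conclusion of that
theorem.
\end{remark}

\section{Preliminaries}\label{sec:prelim}
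We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $T,d,\sigma,\cD_\alpha,G$,
on the regularity exponents involved, and on the parameters $\rho$ and $R$ fixed in
Section~\ref{sec:proof}. It matters that $C$ depends neither on $M$ nor on the moment
exponent $p\in[1,\infty)$. Besides the theorems of It\^o, L\'evy and Girsanov, we use the
following classical facts, in which $t\in(0,2T]$ and $\beta>0$ is not an integer.
\begin{itemize}
\item (Composition) If $G\in C^m(\R)$ and $\beta<m$, then $v\mapsto G(v)$ maps bounded
subsets of $\calC^\beta$ to bounded subsets of $\calC^\beta$. This is the chain rule.
\item (Heat kernel bounds) For every multi-index $\ell$,
\begin{equation}\label{eq:kernel}
\norm{\partial^\ell p_t}_{L^1}\lesssim t^{-\frac{\abs\ell}\sigma},\qquad
\norm{\partial^\ell p_t}_{L^2}\lesssim t^{-\frac{d+2\abs\ell}{2\sigma}} .
\end{equation}
The second bound follows from Parseval's identity. The first follows by rescaling and
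periodising the inverse Fourier transform of $\zeta^\ell e^{-\abs{2\pi\zeta}^\sigma}$,
which is integrable on $\R^d$ because this symbol lies in $H^d(\R^d)$.
\item (Smoothing) If $i\in\{0,1\}$, $\theta>0$ and
$\theta\ge i+\frac{\abs\ell-\beta}\sigma$, then
\begin{equation}\label{eq:smooth}
\norm{\partial_t^i\partial^\ell P_tv}_{L^\infty}\lesssim t^{-\theta}\norm{v}_{\calC^\beta}.
\end{equation}
Indeed, for some $c>0$ the Littlewood--Paley block of $v$ at frequency $2^n$ contributes at
most a constant times $2^{n(i\sigma+\abs\ell-\beta)}e^{-ct2^{n\sigma}}\norm v_{\calC^\beta}$
(cf.\ \cite[Section~2.1]{BCD}), and
$\sum_{n\ge0}2^{n\sigma\theta}e^{-ct2^{n\sigma}}\lesssim t^{-\theta}$.
\item (Gaussian moments) Let $a\ge0$ be a constant. Let $S$ be either a centred Gaussian
variable with variance at most $a^2$, or the final value of a continuous martingale that
starts at $0$ and has bracket at most $a^2$. Then $\E e^{zS}\le e^{z^2a^2/2}$ for all
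$z\in\R$, and hence
\begin{equation}\label{eq:subG}
\norm{S}_{L^p(\p)}\lesssim a\sqrt p .
\end{equation}
\end{itemize}

We first reverse time in a single Fourier mode. The result is a special case of a
well-known formula (cf.\ \cite{HP}), and it has a direct proof.

\begin{lemma}\label{lem:reverse}
Let $W$ be a Brownian motion, $\lambda\ge0$, $X_t=\int_0^te^{-\lambda(t-s)}dW_s$ and
$q(t)=\E X_t^2$. Then there is a Brownian motion $\bar W$ in the natural filtration of
$\bar X_t=X_{T-t}$ such that
\begin{equation}\label{eq:reverse}
d\bar X_t=\Big(\lambda-\frac1{q(T-t)}\Big)\bar X_t\,dt+d\bar W_t,\qquad t\in[0,T).
\end{equation}
\end{lemma}
\begin{proof}
Put $B_s=W_s-\int_0^sX_r/q(r)\,dr$. The integral converges because $q(r)\sim r$ as
$r\to0$. For $r\le s\le t$ we have $\E[X_rX_t]=e^{-\lambda(t-r)}q(r)$ and
$\E[W_sX_t]=\int_0^se^{-\lambda(t-r)}dr$, so $\E[B_sX_t]=0$. All these variables are
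jointly Gaussian, hence $(B_s)_{s\le t}$ is independent of $(X_s)_{s\ge t}$.

Since $dX=(1/q-\lambda)X\,dt+dB$, the process $\bar W_t=B_{T-t}-B_T$ satisfies
\eqref{eq:reverse}. In particular it is adapted to the filtration of $\bar X$, and by the
independence just shown it is a martingale. Its quadratic variation is $t$, so L\'evy's
theorem applies.
\end{proof}

The next lemma is the source of all cancellations. Its point is that the bound does not
depend on the number $N$ of increments.

\begin{lemma}\label{lem:linear}
Let $g:\R\to\R$ be Lipschitz with constant $L$, and let $\beta\in(0,\frac{\sigma-d}2)$ be
non-integer. Let $Y_t=P_ty+O_t$ with a deterministic $y\in\calC^\beta$. Then for all
$0\le a_1\le b_1\le\dots\le a_N\le b_N\le\tau\le T$, all $\phi_1,\dots,\phi_N\in L^2$ and
all $p\ge1$,
\begin{multline*}
\norm[\Big]{\sum_{i=1}^N\scal{\phi_i,g(Y_{b_i})-g(Y_{a_i})}}_{L^p(\p)}\\
\lesssim L\sqrt p\,\Big(\tau^{1/2}\max_i\norm{\phi_i}_{L^2}
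+(1+\norm y_{\calC^\beta})\,\tau^{\beta/\sigma}\max_i\norm{\phi_i}_{L^1}\Big).
\end{multline*}
\end{lemma}
\begin{proof}
By approximation and Fatou's lemma we may assume that $a_1>0$, that $g$ is smooth, and that
$O$ is replaced by $\sum_{j\le n}X^je_j$, as long as the bound is uniform in $n$. Write
$X=(X^j)_{j\le n}$ and $W=(W^j)_{j\le n}$, and let $q_j$ and $\bar W^j$ be given by
Lemma~\ref{lem:reverse}. The modes are independent, so $\bar W$ is an $n$-dimensional
Brownian motion in the filtration of $\bar X$.

Fix $i$, drop it from the notation, and set
$\Phi(s,z)=\scal{\phi,g(P_sy+\sum_{j\le n}z_je_j)}$ for $z\in\R^n$. Apply It\^o's formula
to $\Phi(s,X_s)$ on $[a,b]$ and to $\Phi(T-s,\bar X_s)$ on $[T-b,T-a]$:
\begin{align*}
\Phi(b,X_b)-\Phi(a,X_a)
&=\int_a^b\Big(\partial_s+\tfrac12\Delta_z-\sum_j\lambda_jz_j\partial_{z_j}\Big)
\Phi(s,X_s)\,ds\\
&\qquad+\int_a^b\nabla_z\Phi(s,X_s)\cdot dW_s,\\
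\Phi(a,X_a)-\Phi(b,X_b)
&=\int_a^b\Big(-\partial_s+\tfrac12\Delta_z
+\sum_j\Big(\lambda_j-\frac1{q_j(s)}\Big)z_j\partial_{z_j}\Big)\Phi(s,X_s)\,ds\\
&\qquad+\int_{T-b}^{T-a}\nabla_z\Phi(T-s,\bar X_s)\cdot d\bar W_s .
\end{align*}
When we subtract the second identity from the first, the Laplacians cancel. Note that
$\partial_{z_j}\Phi(s,X_s)=\scal{\phi g'(Y_s),e_j}$ and
$\partial_s\Phi(s,X_s)=\scal{\phi g'(Y_s),\partial_sP_sy}$. With
\[
H_s=\sum_i\one_{(a_i,b_i)}(s)\,\phi_i\,g'(Y_s),\qquad
Z_s=\sum_{j\le n}\Big(\frac1{q_j(s)}-2\lambda_j\Big)X^j_se_j ,
\]
summation over $i$ therefore gives
\begin{equation}\label{eq:LZ}
\begin{split}
2\sum_i\scal{\phi_i,g(Y_{b_i})-g(Y_{a_i})}
&=\sum_{j\le n}\int_0^\tau\scal{H_s,e_j}\,dW^j_s
-\sum_{j\le n}\int_{T-\tau}^T\scal{H_{T-s},e_j}\,d\bar W^j_s\\
&\qquad+\int_0^\tau\scal{H_s,2\partial_sP_sy+Z_s}\,ds .
\end{split}
\end{equation}
The first two terms on the right are final values of martingales, each in its own
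filtration. By Bessel's inequality their brackets are at most
$L^2\tau\max_i\norm{\phi_i}_{L^2}^2$, so \eqref{eq:subG} bounds them as claimed.

For the last term, $q_j(s)=\int_0^se^{-2\lambda_jr}dr$ satisfies
$1-2\lambda_jq_j(s)=e^{-2\lambda_js}$ and $q_j(s)\ge se^{-2\lambda_js}$. Thus $Z_s(x)$ is a
centred Gaussian variable with
\[
\E Z_s(x)^2\le2\sum_j\frac{e^{-4\lambda_js}}{q_j(s)}\le\frac2s\sum_je^{-2\lambda_js}
=\frac2s\norm{p_s}_{L^2}^2\lesssim s^{-1-d/\sigma}\lesssim s^{2(\beta/\sigma-1)} .
\]
Also $\norm{\partial_sP_sy}_{L^\infty}\lesssim s^{\beta/\sigma-1}\norm y_{\calC^\beta}$ by
\eqref{eq:smooth}. By $\abs{g'}\le L$, Minkowski's inequality and \eqref{eq:subG}, the
$L^p(\p)$ norm of the last term of \eqref{eq:LZ} is
\[
\lesssim L\sqrt p\,(1+\norm y_{\calC^\beta})\max_i\norm{\phi_i}_{L^1}
\int_0^\tau s^{\beta/\sigma-1}\,ds .\qedhere
\]
\end{proof}

Bounds that grow like $\sqrt p$ survive a large change of measure.

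\begin{lemma}\label{lem:girsanov}
Let $w$ be a predictable $L^2$-valued process with
$\int_0^T\norm{w_s}_{L^2}^2\,ds\le\kappa^2$ for a constant $\kappa\ge0$. Then $\xi+w$ is an
$\bF$-white noise under a probability measure $\Q\sim\p$ with the following property. If a
random variable $S$ satisfies $\norm S_{L^p(\Q)}\le\Lambda\sqrt p$ for all $p\ge1$, then
\[
\norm S_{L^p(\p)}\le3\Lambda(\sqrt p+\kappa)\qquad\text{for all }p\ge1.
\]
\end{lemma}
\begin{proof}
The martingale $A_t=\sum_j\int_0^t\scal{w_s,e_j}\,dW^j_s$ has bracket $[A]_T\le\kappa^2$.
Let $D=\exp(-A_T-\frac12[A]_T)$ and $d\Q=D\,d\p$. The first claim is Girsanov's theorem
\cite[Theorem~10.14]{DPZ}. Moreover
$\E D^{-1}\le e^{\kappa^2}\E\exp(A_T-\frac12[A]_T)=e^{\kappa^2}$. We use the
Cauchy--Schwarz inequality at the larger exponent $\nu=p+\kappa^2$:
\[
\norm S_{L^p(\p)}\le\norm S_{L^\nu(\p)}
\le\big(\E[\abs S^{2\nu}D]\;\E D^{-1}\big)^{\frac1{2\nu}}
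\le\Lambda\sqrt{2\nu}\,e^{\frac{\kappa^2}{2\nu}}\le\Lambda\sqrt{2e(p+\kappa^2)} .\qedhere
\]
\end{proof}

\section{Proof of the main Theorem~\ref{thm:main}}\label{sec:proof}
Assumption~\ref{ass:u} gives $\alpha<\sigma$ and $\rho_*>\frac12$. Fix
$\rho\in(\frac12,\rho_*)$. Since $\sigma(\rho-1)<\frac{\sigma-d}2-\alpha$, we can fix a
non-integer $\beta\in(0,\frac{\sigma-d}2)$ with
\begin{equation}\label{eq:beta}
\rho-1\le\frac{\beta-\alpha}\sigma .
\end{equation}
Fix also $R\in\N$, let $L$ be the Lipschitz constant of $G$ on $[-R-1,R+1]$, and put
\[
\Omega_R=\Big\{\sup_{s\in[0,T]}\norm{u_s}_{\calC^\beta}\le R\Big\},\qquad
F_s=\one_{\{\norm{u_s}_{\calC^\beta}\le R\}}G(u_s).
\]
The process $F$ is predictable, equals $G(u)$ on $\Omega_R$, and satisfies
$\norm{F_s}_{\calC^\beta}\lesssim1$ on all of $\Omega$. So \eqref{eq:kernel},
\eqref{eq:smooth} and \eqref{eq:beta} give, for $t\in(0,2T]$ and $s\in[0,T]$,
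\begin{gather}
\norm{K_t}_{L^1}\lesssim t^{-\alpha/\sigma},\qquad
\norm{K_t}_{L^2}\lesssim t^{\rho-3/2},\label{eq:K}\\
\norm{K_t*F_s}_{L^\infty}\lesssim t^{\rho-1},\qquad
\norm{\partial_tK_t*F_s}_{L^\infty}\lesssim t^{\rho-2}.\label{eq:KF}
\end{gather}
Recall $I^M$ from \eqref{eq:I} and let $\eta_M=\sup_{t\in[0,T]}\norm{I^M_t}_{L^\infty}$.
The theorem follows from a quadrature estimate and a pathwise stability estimate.

\begin{proposition}\label{prop:quad}
For all $M\in\N$ and $p\ge1$,
\[
\norm{\one_{\Omega_R}\eta_M}_{L^p(\p)}\lesssim\sqrt p\,M^{-\rho+\frac{3d+1}p}\log(2M).
\]
\end{proposition}

\begin{proposition}\label{prop:stab}
There is a constant $C_0$, independent of $M$, such that on
$\Omega_R\cap\{C_0\eta_M\le1\}$,
\[
\sup_{t\in[0,T]}\norm{u_t-V^M_t}_{L^\infty}\le C_0\eta_M .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\rho>\rho_*-\eps$ above. For $p$ large enough, Proposition~\ref{prop:quad} gives
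\[
\E\sum_{M\ge1}\one_{\Omega_R}\big(M^{\rho_*-\eps}\eta_M\big)^p<\infty .
\]
Hence $M^{\rho_*-\eps}\eta_M\to0$ almost surely on $\Omega_R$. We may assume
$\eps<\rho_*$, so that Proposition~\ref{prop:stab} applies for all large $M$ and gives the
claim on $\Omega_R$. Finally, $\p(\bigcup_R\Omega_R)=1$ by Assumption~\ref{ass:u}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
By \eqref{eq:mild} and \eqref{eq:scheme},
\[
u_t-V^M_t=I^M_t+\int_0^tK_{t-s}*\big(G(u_{k_M(s)})-G(V^M_{k_M(s)})\big)\,ds .
\]
By \eqref{eq:K} there is $\mu>0$ with $L\int_0^T\norm{K_s}_{L^1}e^{-\mu s}ds\le\frac12$.
Let $C_0=2e^{\mu T}$. We show by induction on $k$ that
$\norm{u_t-V^M_t}_{L^\infty}\le2e^{\mu t}\eta_M$ for $t\le t_k$. This is trivial for $k=0$.
If it holds for $k$, then $\abs{V^M}\le R+C_0\eta_M\le R+1$ up to time $t_k$. So for
$t\le t_{k+1}$,
\[
\norm{u_t-V^M_t}_{L^\infty}\le\eta_M+L\int_0^t\norm{K_{t-s}}_{L^1}\,2e^{\mu s}\eta_M\,ds
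\le2e^{\mu t}\eta_M .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quad}]
\emph{Step 1: one interval.} Fix $x\in\T^d$ and grid points $r<r+\tau<t$ with
$t-(r+\tau)\ge\tau$. Let $g:\R\to\R$ be Lipschitz with constant $L$ and equal to $G$ on
$[-R,R]$. For $s\in[0,\tau]$ put $\phi_s=K_{t-r-s}(x-\cdot)$, so that by \eqref{eq:K}
\begin{equation}\label{eq:phi}
\norm{\phi_s}_{L^1}\lesssim\tau^{-\alpha/\sigma},\qquad
\norm{\phi_s}_{L^2}\lesssim\tau^{\rho-3/2}.
\end{equation}
For a continuous function $U$ on $[0,\tau]\times\T^d$ define
\[
\cE(U)=\int_0^\tau\scal{\phi_s,g(U_s)-g(U_{k_M(s)})}\,ds
=\int_0^h\sum_{i:\,t_i<\tau}\scal{\phi_{t_i+v},g(U_{t_i+v})-g(U_{t_i})}\,dv .
\]
On $\Omega_R$, the contribution of $[r,r+\tau]$ to $I^M_t(x)$ is $\cE(u_{r+\cdot})$. We
claim that
\begin{equation}\label{eq:block}
\norm{\one_{\Omega_R}\cE(u_{r+\cdot})}_{L^p(\p)}\lesssim\sqrt p\,h^\rho .
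\end{equation}

We begin with the linear equation. Apply Lemma~\ref{lem:linear} for each $v\in[0,h]$, and
use \eqref{eq:phi} and \eqref{eq:beta}. For every deterministic $y$ with
$\norm y_{\calC^\beta}\le R$ and every $p\ge1$, this gives
\begin{equation}\label{eq:gauss}
\norm{\cE(P_\cdot y+O)}_{L^p(\p)}
\lesssim\sqrt p\,h\big(\tau^{\rho-1}+\tau^{\frac{\beta-\alpha}\sigma}\big)
\lesssim\sqrt p\,h\tau^{\rho-1}.
\end{equation}

Next we restart $u$ at time $r$ and smooth its drift. Let
$y=\one_{\{\norm{u_r}_{\calC^\beta}\le R\}}u_r$ and
$w_s=\one_{[r,r+\tau]}(s)\,K_h*F_s$, and set
\[
U_s=P_sy+\int_0^sP_{s-v}w_{r+v}\,dv+O_{r+s}-P_sO_r,\qquad s\in[0,\tau].
\]
By \eqref{eq:KF}, Lemma~\ref{lem:girsanov} applies to $w$ with
$\kappa\lesssim\tau^{1/2}h^{\rho-1}$. Let $\Q$ be the measure it provides. The process
$U_s-P_sy$ is the stochastic convolution of $(\xi+w)(r+\cdot)$. Under $\Q$ it therefore has
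the law that $O$ has under $\p$, and it is independent of the $\F_r$-measurable variable
$y$. Conditioning on $y$ and using \eqref{eq:gauss}, we get
$\norm{\cE(U)}_{L^p(\Q)}\lesssim\sqrt p\,h\tau^{\rho-1}$ for all $p\ge1$.
Lemma~\ref{lem:girsanov} now yields
\begin{equation}\label{eq:U}
\norm{\cE(U)}_{L^p(\p)}\lesssim\sqrt p\,h\tau^{\rho-1}+h^\rho\tau^{\rho-1/2}
\lesssim\sqrt p\,h^\rho ,
\end{equation}
because $h\le\tau\le T$ and $\frac12<\rho<1$.

It remains to compare $U$ with $u$. On $\Omega_R$, the mild equation and the identity
$P_vK_h=K_{v+h}$ give
\[
u_{r+s}-U_s=\int_0^s(K_v-K_{v+h})*F_{r+s-v}\,dv .
\]
By the two bounds in \eqref{eq:KF},
\[
\norm{u_{r+s}-U_s}_{L^\infty}\lesssim\int_0^hv^{\rho-1}\,dv+\int_h^\infty hv^{\rho-2}\,dv
\lesssim h^\rho .
\]
Hence $\abs{\cE(u_{r+\cdot})-\cE(U)}\lesssim\tau^{1-\alpha/\sigma}h^\rho\lesssim h^\rho$ on
$\Omega_R$, by \eqref{eq:phi}. Together with \eqref{eq:U} this proves \eqref{eq:block}.

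\medskip
\emph{Step 2: summation and suprema.} Let $J_0=0$, and for $1\le k\le M$ let
\[
J_k=\int_0^{t_k-h}K_{t_k-s}*\big(G(u_s)-G(u_{k_M(s)})\big)\,ds .
\]
The points $t_k-2^jh$, $j\ge1$, cut $[0,t_k-h]$ into at most $\log_2(2M)$ intervals, each
of the kind treated in Step~1 with $t=t_k$. Therefore, for all $k$ and $x$,
\begin{equation}\label{eq:J}
\norm{\one_{\Omega_R}J_k(x)}_{L^p(\p)}\lesssim\sqrt p\,h^\rho\log(2M).
\end{equation}

We now argue pathwise on $\Omega_R$. If $k_M(t)=t_k$, then $I^M_t-P_{t-t_k}J_k$ is the part
of the integral \eqref{eq:I} over $s\ge t_k-h$. By \eqref{eq:KF} its supremum norm is
$\lesssim\int_0^{2h}v^{\rho-1}dv\lesssim h^\rho$. By \eqref{eq:kernel},
$\norm{P_{t-t_k}J_k}_{L^\infty}\lesssim\norm{J_k}_{L^\infty}$ and
$\norm{\nabla J_k}_{L^\infty}\lesssim h^{-(\alpha+1)/\sigma}\lesssim M^2$. So restricting
$x$ to the lattice $\Gamma=(M^{-3}\Z/\Z)^d$ costs $\lesssim M^{-1}\lesssim h^\rho$, and
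\[
\eta_M\lesssim h^\rho+\max_{1\le k\le M,\;x\in\Gamma}\abs{J_k(x)}
\le h^\rho+\Big(\sum_{k=1}^M\sum_{x\in\Gamma}\abs{J_k(x)}^p\Big)^{1/p}.
\]
The sum has $M^{3d+1}$ terms, so \eqref{eq:J} completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}
Let $u_0$ be deterministic and belong to $\calC^\beta$ for all non-integer
$\beta\in(0,\frac{\sigma-d}2)$. In \eqref{ex:B} and \eqref{ex:CH} the function $G$ is a
polynomial and $\sigma=2\alpha>d$. So Assumption~\ref{ass:G} and the conditions on the
exponents hold, and $\rho_*=1-\frac d{2\sigma}$. The existence of a global solution with
the required regularity is a hypothesis of the theorem, here as in \cite{DGKb}. For these
two equations it is verified in \cite[Proposition~5.1]{DGKb}, starting from the
well-posedness results of \cite{DDT,CW}. Theorem~\ref{thm:main} then shows that for every
$\eps>0$, almost surely,
\[
\sup_{t\in[0,T]}\norm{u_t-V^M_t}_{L^\infty}=
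\begin{cases}
o(M^{-3/4+\eps})&\text{for \eqref{ex:B},}\\
o(M^{-1+d/8+\eps})&\text{for \eqref{ex:CH}.}
\end{cases}
\]

The theorem also allows $\alpha=0$, where $\rho_*=1$ for every $\sigma>d$. For $d=1$ and
$\sigma=2$ this is the temporal rate proved in $L^p(\Omega)$ in \cite{DGKa}. For $d=1$ and
$\sigma\in(1,2)$ it exceeds the rate $\frac32-\frac1\sigma$ anticipated in
\cite[Remark~2.2]{DGKb}.

\end{document}
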